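\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\BK}[1]{\left\langle #1\right\rangle}
\newcommand{\WW}{\mathsf W}
\newcommand{\yy}{\mathsf y}
\newcommand{\ee}{\mathsf e}
\newcommand{\CC}{\mathbb C}
\newcommand{\zz}{\mathbf z}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Topological expansion of matrices coupled along a graph}

\bigskip
{\bf Abstract}
\end{center}

We determine the graphs along which matrices can be coupled so that the correlation functions of a given matrix obey the topological recursion. For generic non-Gaussian potentials, this happens if and only if the graph consists of chains issuing from that matrix. For these graphs we construct the spectral curve and prove the recursion to all orders, with external fields, several cuts, and branch points of any order. We also compute the free energies of genus $g\geq2$. For every other graph, the closed chain included, no spectral curve with finitely many branch points reproduces even the planar three-point function.

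\section{Introduction}

Formal matrix integrals are generating functions of discrete surfaces, sorted by genus \cite{BIPZ}. With several matrices the faces carry colors, and the interaction between colors is encoded in a graph $G$. One puts a hermitian matrix $M_v$ of size $N$ on each vertex, and considers
\begin{equation}\label{eq:Z}
Z=\int\prod_v dM_v\,\exp\Big(-\frac1\hbar\tr\Big[\sum_vV_v(M_v)-\sum_{\text{edges }uv}c_{uv}M_uM_v\Big]\Big),\qquad \hbar=\frac TN .
\end{equation}

When $G$ is a point \cite{Eyn04} or a single edge \cite{CEO}, the correlation functions of one matrix are given to all orders in $1/N^2$ by the topological recursion of \cite{EO}, whose only input is a spectral curve. Eynard and Prats Ferrer \cite{EPF} extended this to the first matrix of an open chain of any length, with an external field at the other end, assuming simple branch points. They also identified the free energy with the invariants $F_g$ of the curve.

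Much less is known for other graphs. Trees reduce to eigenvalue integrals, and their planar limit is discussed in \cite{KM}. For the simplest branched tree, the Potts model \cite{Kaz}, the question of a recursion was raised in \cite{BoE,ANW}. The recursion was extended to non-compact curves in \cite{BEO}, which covers two-body interactions between eigenvalues. However, integrating out all matrices but one in \eqref{eq:Z} produces interactions between any number of eigenvalues. For those one has the blobbed recursion of \cite{Bor,BS}, which needs a new input for every topology.

Here we find the exact range of graphs for which the theorem of \cite{EPF} holds. It holds for the matrix at the center of any number of chains, with arbitrary lengths and potentials. This includes every intermediate matrix of a single chain. For generic couplings it fails in all other cases.

Several ingredients have earlier counterparts. Lemma \ref{lem:leg} says that a chain in an external field is governed by the recursion on a rational curve. For a single matrix this is the main theorem of \cite{BCEG}, and in general it is closely related to \cite{EPF} and to the $x$--$y$ swap of \cite{ABDKS1}. Our proof uses Wronskians, in the spirit of \cite{BeE}. The way we join the chains is akin to the convolution of \cite{ABDKS2}, and we use the characterization of the recursion by loop equations from \cite{BEO,BS,BBCCN}.

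\bigskip
\noindent{\bf Outline of the article:}
\begin{itemize}
\item Section \ref{sec:def} defines the model and the recursion, and states the two theorems.
\item Section \ref{sec:loop} integrates out the chains and derives the master loop equation.
\item Section \ref{sec:curve} constructs the spectral curve and its kernel.
\item Section \ref{sec:sol} proves the recursion.
\item Section \ref{sec:free} computes the free energy.
\item Section \ref{sec:no} shows that the recursion fails for all other graphs.
\item Section \ref{sec:concl} concludes.
\end{itemize}

\section{Notations and Definitions}\label{sec:def}

\subsection{The formal model}

The graph $G$ is finite, simple and connected, with a root $o$, and $c_{uv}\neq0$ on each edge. We write $X=M_o$ and $V=V_o$. The potentials are polynomials, with $\deg V_v\geq3$ for $v\neq o$; nondegenerate Gaussian matrices are to be integrated out beforehand. The correlation functions are defined by
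\begin{equation}
\WW(x)=\hbar\tr\frac1{x-X},\qquad
\BK{\WW(x_1)\cdots\WW(x_m)}_c=\sum_{g\geq0}\hbar^{2g-2+2m}\,W^{(g)}_m(x_1,\dots,x_m).
\end{equation}

We call $(G,o)$ a \emph{star} if $G$ is a tree in which every vertex other than $o$ has at most two neighbors. A star consists of chains, called \emph{legs} and labeled $\alpha=1,\dots,q$, attached to $o$ by one end. After rescaling the matrices, all $c_{uv}$ equal $1$.

A leg $M_1,\dots,M_\ell$, with $M_0=X$, may end with an external field $M_{\ell+1}=\Lambda_\alpha$, and we allow $\ell=0$. Each external field is averaged over its unitary orbit; this has no effect if there is only one. The model of \cite{EPF} is the case $q=1$.

To each leg and each eigenvalue $\lambda$ of its external field ($\lambda=0$ if there is none) we attach a Riemann sphere $C$ with coordinate $z$, and the polynomials
\begin{equation}\label{eq:traj}
x_{\ell+1}=\lambda,\qquad x_\ell=z,\qquad x_{j-1}=V_j'(x_j)-x_{j+1},\qquad x(z)=x_0,\qquad y(z)=x_1 .
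\end{equation}
Reading the recursion forwards expresses $z$ as a polynomial in $x$ and $y$. Hence $x'$ and $y'$ have no common zero.

A critical point $\kappa$ of the scalar action consists of a number $\mu_\kappa$ and, for each leg, a point $z_{\kappa\alpha}$ on one of its spheres, with $x(z_{\kappa\alpha})=\mu_\kappa$ and $V'(\mu_\kappa)=\sum_\alpha y(z_{\kappa\alpha})$. We choose finitely many critical points with distinct $\mu_\kappa$, such that
\begin{equation}\label{eq:nondeg}
x'(z_{\kappa\alpha})\neq0,\qquad h_\kappa=V''(\mu_\kappa)-\sum_\alpha\frac{y'(z_{\kappa\alpha})}{x'(z_{\kappa\alpha})}\neq0 .
\end{equation}
This says that the Hessians of the legs and of the whole action are invertible, as they are at any nondegenerate minimum.

We put $N_\kappa$ eigenvalues at $\kappa$, the multiplicities in the external fields being the corresponding sums of $N_\kappa$'s. The formal integral is the Laplace expansion in $\hbar$ around this configuration, rewritten in terms of the filling fractions $\epsilon_\kappa=\hbar N_\kappa$. If $Z_0$ is its leading term, we set $\log(Z/Z_0)=\sum_g\hbar^{2g-2}\mathcal F_g$. The $W_m^{(g)}$ and $\mathcal F_g$ are power series in $\epsilon=(\epsilon_\kappa)$.

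\subsection{The topological recursion}\label{sec:TR}

A \emph{spectral curve} $\mathcal S=(\Sigma,x,y,B)$ is a Riemann surface, not necessarily compact or connected, with two meromorphic functions and a symmetric bidifferential. The form $dx$ has finitely many zeros, the branch points, and $y$ is a local coordinate at each of them. The only pole of $B$ is a double pole on the diagonal with coefficient $1$. We put $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$, and call $(g,m)$ stable if $2g-2+m>0$.

Given forms $\omega_{g,m}$, we introduce symbols $J(p)$ with cumulants
\begin{equation}\label{eq:J}
\BK{J(p_1)\cdots J(p_m)}_c=\sum_g\hbar^{2g-2+2m}\frac{\omega_{g,m}(p_1,\dots,p_m)}{dx(p_1)\cdots dx(p_m)} ,
\end{equation}
and define their moments by the usual sum over partitions. Near a branch point $a$, let $p^1,\dots,p^k$ be the points over $x$ which tend to $a$. Let $I=(p_1,\dots,p_m)$ be points away from the branch points.

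We use the following known result \cite{EO,BEO,BS,BBCCN}. There is a unique family of symmetric stable forms, with poles only at the branch points, such that
\begin{gather}
\Big\langle\prod_{b=1}^k\big(t-J(p^b)\big)\prod_{j=1}^mJ(p_j)\Big\rangle\ \text{ is holomorphic in $x$ at $x(a)$, for all $a$, $t$, $I$,}\label{eq:L}\\
\omega_{g,m+1}(p_0,I)=\sum_a\Res_{p\to a}\Big(\int^pB(p_0,\cdot)\Big)\,\omega_{g,m+1}(p,I).\label{eq:N}
\end{gather}
For simple branch points, with $\bar p$ the point conjugate to $p$, it is given by
\begin{multline}
\omega_{g,m+1}(p_0,I)=\sum_a\Res_{p\to a}\frac{\int_{\bar p}^pB(p_0,\cdot)}{2\,(y(p)-y(\bar p))\,dx(p)}\\
\times\Big[\omega_{g-1,m+2}(p,\bar p,I)+\sideset{}{'}\sum_{h,\,I_1\sqcup I_2=I}\omega_{h,|I_1|+1}(p,I_1)\,\omega_{g-h,|I_2|+1}(\bar p,I_2)\Big],
\end{multline}
where the prime excludes $\omega_{0,1}$. For higher branch points it is given by the recursion of \cite{BouE}. For $g\geq2$ one sets
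\begin{equation}
F_g(\mathcal S)=\frac1{2-2g}\sum_a\Res_a\Phi\,\omega_{g,1},\qquad d\Phi=y\,dx .
\end{equation}

We shall also need \eqref{eq:L} order by order. Define
\begin{equation}
E(x,t)=\prod_b\big(t-y(p^b)\big),\qquad P[\omega](x,t)=\sum_b\frac{\omega(p^b)}{dx}\prod_{c\neq b}\big(t-y(p^c)\big).
\end{equation}
By inclusion--exclusion we may keep in \eqref{eq:L} only the terms where each cumulant contains some $p^b$. The coefficient of $\hbar^{2g+2m}$ then says that
\begin{equation}\label{eq:L2}
E\quad\text{and}\quad P[\omega_{g,m+1}(\cdot,I)]-R_{g,m},\ \ (g,m)\neq(0,0),\quad\text{are holomorphic in }x .
\end{equation}
Here $R_{g,m}$ is a polynomial in the $\omega_{g',m'}$ with $2g'+m'<2g+m+1$, and $R_{0,1}=0$.

If the curve $E=0$ is smooth, then
\begin{equation}\label{eq:hol}
P[\omega]\text{ is holomorphic in }x\iff\omega\text{ is holomorphic on that curve.}
\end{equation}
Indeed $\omega=P[\omega](x,y)\,dx/\partial_tE$, and $dx/\partial_tE$ is holomorphic. Conversely, $P[\omega]\,dx$ is the sum over the sheets of the form $\omega\,E(x,t)/(t-y)$, so it is holomorphic if $\omega$ is.

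\subsection{Statement of the results}

\begin{theorem}\label{th:yes}
Let $(G,o)$ be a star, with critical points satisfying \eqref{eq:nondeg}. There is $\delta>0$ such that, for $0<|\epsilon_\kappa|<\delta$, all the $W_m^{(g)}$ converge outside small discs around the $\mu_\kappa$. On the physical sheet of the spectral curve $\mathcal S$ of section \ref{sec:curve}, the stable forms of the topological recursion are
\begin{equation}\label{eq:main}
\omega_{g,m}=(-1)^m\,W^{(g)}_m(x_1,\dots,x_m)\,dx_1\cdots dx_m .
\end{equation}
Moreover, for $g\geq2$, with $\mathrm b_{2g}$ the Bernoulli numbers,
\begin{equation}\label{eq:free}
\mathcal F_g=F_g(\mathcal S)-\frac{\mathrm b_{2g}}{2g(2g-2)}\sum_\kappa\epsilon_\kappa^{2-2g}-\sum_CF_g(C).
\end{equation}
\end{theorem}

In the last term, $C$ carries the functions \eqref{eq:traj} and the kernel $B_C=dz\,d\tilde z/(z-\tilde z)^2$. This term depends neither on $\epsilon$ nor on $V$.

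For the converse, define the \emph{rank} of a series in $x_1,x_2,x_3$ to be the rank of its matrix of coefficients. The rows are indexed by the power of $x_1$, and the columns by the powers of $x_2,x_3$. By \eqref{eq:N}, $\omega_{0,3}(\cdot,p_2,p_3)$ lies in the span of finitely many Taylor coefficients of $B$ at the branch points. Thus $\omega_{0,3}$ has finite rank for every spectral curve.

\begin{theorem}\label{th:no}
Suppose that $(G,o)$ is not a star. Fix the degrees of the potentials, with $\deg V\geq2$, take $V_v'(0)=0$, and expand \eqref{eq:Z} around $0$. For all couplings outside a countable union of proper algebraic subsets, $W_3^{(0)}$ has infinite rank over $\CC((T))$.
\end{theorem}

So in a disc of convergence, $W_3^{(0)}$ can come from a spectral curve for at most countably many $T$. Since \eqref{eq:nondeg} holds generically, \emph{the correlation functions of $M_o$ obey the topological recursion for generic couplings if and only if $(G,o)$ is a star.}

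\section{Master Loop Equation}\label{sec:loop}

\subsection{Integrating out a leg}

Consider first a leg with $\ell\geq1$ and a scalar external field $\lambda$. Its scalar action is
\[
S(m,x)=\sum_{j=1}^\ell V_j(m_j)-xm_1-\sum_{j<\ell}m_jm_{j+1}-\lambda m_\ell .
\]
The critical points are $m_j=x_j(z)$, $x=x(z)$, and the critical value $S(z)$ satisfies $dS=-y\,dx$.

Take $X=\operatorname{diag}(x(z_i))$, with $\zz=(z_1,\dots,z_N)$, and expand around $M_j=\operatorname{diag}(x_j(z_i))$. The $(i,i')$ entries of the $\ell$ matrices have a tridiagonal quadratic form, with divided differences of the $V_j'$ on the diagonal. By \eqref{eq:traj} its determinant is $(x(z_i)-x(z_{i'}))/(z_i-z_{i'})$. Writing $\Delta$ for the Vandermonde determinant, the integral over the leg is therefore a constant times $D(\zz)/\Delta(x)$, where
\begin{equation}\label{eq:D}
\begin{gathered}
D(\zz)=\Delta(z)\prod_i\frac{e^{-S(z_i)/\hbar}}{\sqrt{x'(z_i)}}\;\mathcal D(\zz),\\
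\log\mathcal D(\zz)=\sum_{(g,m)\text{ stable},\ m\geq1}\frac{\hbar^{2g-2+m}}{m!}\sum_{i_1,\dots,i_m}f_{g,m}(z_{i_1},\dots,z_{i_m}).
\end{gathered}
\end{equation}
The symmetric rational function $f_{g,m}$ is the finite sum of ribbon graphs of genus $g$ with $m$ faces.

We can recover $f_{g,m}$ from $\log\mathcal D$ by \emph{polarization}. Repeat each $z_i$ a number $n_i$ of times. The coefficient of $\hbar^{2g-2+m}$ is then a polynomial in the $n_i$, in which $n_1\cdots n_m$ has coefficient $f_{g,m}(z_1,\dots,z_m)$.

There is a second expression for $D$. Let $\phi[f](z)$ be the Laplace expansion of $(2\pi\hbar)^{-\ell/2}\int f\,e^{-S/\hbar}dm$ at the critical point $z$, and let $\phi_k=\phi[m_\ell^k]$. For generic $z_i$, eigenvalues and angles are local coordinates on each $M_j$. The expansion of each angular integral reduces to its first term \cite{IZ,DH}, and all Vandermonde factors cancel except $\Delta(m_\ell)/\Delta(x)$. Comparing leading terms, we get
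\begin{equation}\label{eq:det}
D(\zz)=\det\big(\phi_{k-1}(z_i)\big)_{1\leq k,i\leq N}.
\end{equation}

For a general external field, the integral over its orbit cancels the factors of $\Delta(m_\ell)$ that involve two different eigenvalues $\lambda$ \cite{DH}. The leg then contributes
\begin{equation}\label{eq:Zalpha}
Z_\alpha(X)=\frac1{\Delta(x)}\prod_CD_C ,
\end{equation}
where $C$ runs over its spheres and $D_C$ is \eqref{eq:det} for the $z_i$ lying on $C$. For $\ell=0$ the same formulas hold, with $\phi_k=z^ke^{\lambda z/\hbar}$ and $f_{g,m}=0$.

\subsection{Loop equation for a leg}

On a sphere $C$ we introduce symbols $\yy(w)$ whose cumulants, for given $\zz$, are
\begin{equation}\label{eq:y}
\begin{split}
\BK{\yy(w_1)\cdots\yy(w_k)}_{\zz,c}={}&\delta_{k,1}\Big(y(w_1)+\frac\hbar{x'(w_1)}\sum_i\frac1{w_1-z_i}\Big)
+\frac{\delta_{k,2}\,\hbar^2}{x'(w_1)x'(w_2)(w_1-w_2)^2}\\
&+\sum_{(g,k+m)\text{ stable}}\frac{\hbar^{2g-2+2k+m}}{m!}\sum_{i_1,\dots,i_m}\partial_{x(w_1)}\cdots\partial_{x(w_k)}f_{g,k+m}(w_1,\dots,w_k,z_{i_1},\dots,z_{i_m}).
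\end{split}
\end{equation}

\begin{lemma}\label{lem:leg}
In each variable, $f_{g,m}$ has poles only at the zeros of $x'$, and its sum over a fiber of $x$ vanishes. If no $z_i$ is a zero of $x'$, the moments of $\yy$ satisfy \eqref{eq:L} at every zero of $x'$.
\end{lemma}

\begin{proof}
We may assume $\ell\geq1$.

\emph{Step 1: poles.} Write $\phi_k=e^{-S/\hbar}(x')^{-1/2}\hat\phi_k$. Then $\hat\phi_k=z^k+O(\hbar)$ has coefficients in $\CC[z,1/x']$. To study $z\to\infty$, put $m_j=x_j+u_j/\sqrt{V_j''(x_j)}$. Since $\deg V_j\geq3$, the quadratic form in $u$ tends to the identity, the higher vertices tend to $0$, and $m_\ell/z\to1$. So $\hat\phi_k/z^k\to1$ at each order in $\hbar$.

It follows that the coefficients of $\mathcal D=\det(\hat\phi_{k-1}(z_i))/\Delta(z)$ have poles only at zeros of the $x'(z_i)$, and that $\mathcal D(\infty,\zz)=\mathcal D(\zz)$. Polarization gives the claim about the poles of $f_{g,m}$.

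\emph{Step 2: Wronskians.} Let $a$ be a point of multiplicity $k$ in the fiber over $x_*\in\CC$. The $\partial S/\partial m_j$ generate the ideal of the curve of critical points. Functions on that curve near $a$ are generated by $1,z,\dots,z^{k-1}$ over functions of $x$. So every holomorphic germ $f(m,x)$ can be written
\[
f=\sum_{n<k}c_n(x)\,m_\ell^n+\sum_jg_j\,\partial_{m_j}S .
\]
Integration by parts gives $\phi[g\,\partial_{m_j}S]=\hbar\,\phi[\partial_{m_j}g]$. Iterating, we get $\phi[f]=\sum_{n<k}c_n(x,\hbar)\phi_n$ on the $k$ sheets meeting at $a$. The $c_n$ are power series in $\hbar$ with coefficients holomorphic at $x_*$; call such series regular. Hence every $k\times k$ determinant $\det(\phi[f_n](z^b))$ over these sheets is a regular multiple of $w_a=\det(\phi_{n-1}(z^b))$.

Let $z^1,\dots,z^r$ be the whole fiber over a point $x$ near $x_*$. Consider $D=D(z^1,\dots,z^r,\zz)$ for generic $\zz$, and let $\partial_b=\partial/\partial x(z^b)$ act on the argument $z^b$ alone. Applying $t-\hbar\partial_b$ replaces $m_\ell^n$ by $(t-m_1)m_\ell^n$ in the corresponding column.

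Expand the determinant along the groups of columns attached to the points $a'$ over $x_*$. Both $D$ and $\prod_{z^b\to a}(t-\hbar\partial_b)D$ are then regular multiples of $\prod_{a'}w_{a'}\prod_ie^{-S(z_i)/\hbar}$. For $D$, the leading term of the multiplier is a factor independent of $x$, times the differences between points that are not in the same group. It does not vanish at $x_*$. Therefore
\begin{equation}\label{eq:wr}
\frac1D\prod_{z^b\to a}(t-\hbar\partial_b)\,D\quad\text{is regular.}
\end{equation}

\emph{Step 3: sums over a fiber.} Take the coefficient of $t^{k-1}$ in \eqref{eq:wr} and sum over the points $a$ above $x_*$. This shows that $\hbar\frac d{dx}\log D$ is regular. Together with step 1, it follows that the coefficients of $\log\mathcal D(z^1,\dots,z^r,\zz)$ are rational functions of $x$ without poles. They equal their values at infinity, so $\mathcal D(z^1,\dots,z^r,\zz)=\mathcal D(\zz)$. Polarizing in $\zz$, we find for stable $(g,m+1)$ that
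\[
\sum_{2g'+n=2g+1}\frac1{n!}\sum_{b_1,\dots,b_n}f_{g',n+m}(z^{b_1},\dots,z^{b_n},z_1,\dots,z_m)=0 .
\]
By induction on $g$ the terms with $n\geq3$ vanish, and so $\sum_bf_{g,m+1}(z^b,z_1,\dots,z_m)=0$.

\emph{Step 4: identification.} For distinct $b_1,\dots,b_n$, compute $\hbar^n\partial_{b_1}\cdots\partial_{b_n}\log D$ from \eqref{eq:D}. By step 3, the points of the fiber drop out of the undifferentiated arguments of the $f_{g,m}$. For $n=1$ we also use
\[
\sum_{c\neq b}\frac1{z^b-z^c}=\frac{x''(z^b)}{2x'(z^b)} .
\]
The result is the cumulant \eqref{eq:y} of $\yy(z^{b_1}),\dots,\yy(z^{b_n})$. So \eqref{eq:wr} equals $\langle\prod_{z^b\to a}(t-\yy(z^b))\rangle_\zz$. By continuity, this is regular for all $\zz$ avoiding the zeros of $x'$.

Finally, add a point $w$ to $\zz$ with multiplicity $n$, and apply $\hbar\,\partial_{x(w)}\partial_n|_{n=0}$. This inserts $\yy(w)$ into one of the cumulants. Repeating the operation gives the connected form of \eqref{eq:L}.
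\end{proof}

\subsection{Loop equation for the center}

The eigenvalues $\xi_i$ of $X$ now have the weight $\Delta(\xi)^2e^{-\sum_iV(\xi_i)/\hbar}\prod_\alpha Z_\alpha(X)$. Let $z_{\kappa\alpha}(x)$ be the local inverse of $x(z)$ near $z_{\kappa\alpha}$. An eigenvalue $\xi_i$ near $\mu_\kappa$ gives the point $z_i=z_{\kappa\alpha}(\xi_i)$ on the leg $\alpha$.

We define joint moments of $\WW$ and $\yy$ in two stages. At fixed $X$ we use \eqref{eq:y}, different spheres being independent. Then we average over $X$.

By \eqref{eq:D}, this is a formal multi-trace model of the type studied in \cite{Bor}, with one block for each $\kappa$. Wick's theorem shows that the cumulants of $\WW$ and $\yy$ have expansions of the form \eqref{eq:J}. Each coefficient in $\epsilon$ involves finitely many Taylor coefficients in the $\xi_i-\mu_\kappa$. Until section \ref{sec:conv}, statements about poles refer to these coefficients.

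For $x$ near $\mu_\kappa$, put
\[
\ee_\alpha(x)=\yy(z_{\kappa\alpha}(x))-\WW(x).
\]
At fixed $X$ it has no pole at $x=\xi_i$, because
\[
\frac1{x'(z)(z-z_i)}-\frac1{x(z)-x(z_i)}\longrightarrow-\frac{x''(z_i)}{2x'(z_i)^2}\qquad(z\to z_i).
\]
Let $O$ be a product of $\yy$'s. Comparing \eqref{eq:D} and \eqref{eq:Zalpha} with \eqref{eq:y}, we see that $\hbar\,\partial/\partial\xi_i$, acting on $\BK O_X\prod_\alpha Z_\alpha$, inserts $\sum_\alpha\ee_\alpha(\xi_i)$.

Now let $O$ also contain factors $\WW(x_j)$, and let $O_j$ be $O$ without the factor $\WW(x_j)$. The change of variables $\delta\xi_i=1/(x-\xi_i)$, for the $\xi_i$ near $\mu_\kappa$, shows that
\begin{equation}\label{eq:SD}
\Big\langle\Big[\WW^2+\WW\Big(\sum_\alpha\ee_\alpha-V'\Big)\Big](x)\;O\Big\rangle+\hbar^2\sum_j\frac{\BK{\WW(x)\,O_j}}{(x-x_j)^2}\quad\text{has no pole at }\mu_\kappa .
\end{equation}

\subsection{Master loop equation}

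We call \emph{sites} the chosen critical points $\kappa$ and the zeros $a$ of $x'$ on the spheres $C$. For a site $s$, let $x_s$ be $\mu_\kappa$ or $x(a)$. Let $\Sigma^0$ be the disjoint union of the following pieces, on which we define $J$:
\begin{equation}\label{eq:defJ}
\begin{array}{ll}
\text{the $x$-sphere (the physical sheet):}&J=V'-\WW,\\[2pt]
\text{a disc $|x-\mu_\kappa|<2\rho$ for each $\kappa$ (the second sheets):}&J=\WW+\sum_\alpha\ee_\alpha,\\[2pt]
\text{the neighborhood $|x-x(a)|<2\rho$ of each $a$ in $C$:}&J=\yy .
\end{array}
\end{equation}
A site $\kappa$ has $k_s=2$ sheets, the physical one and its second sheet. A site $a$ has as many sheets as its multiplicity. We fix $\rho$ so small that, up to radius $3\rho$, the discs on each sphere are disjoint, $y$ is a coordinate near each $a$, and $V'(x)-\sum_\alpha y(z_{\kappa\alpha}(x))$ vanishes only at $\mu_\kappa$.

Let $B_x=dx\,d\tilde x/(x-\tilde x)^2$. We define the forms $\omega_{g,m}$ of the model by \eqref{eq:J}, with one correction to $\omega_{0,2}$. We add $B_x$ when both points are on the physical sheet, and $(1-q)B_x$ when both are on second sheets.

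\begin{lemma}\label{lem:master}
These forms satisfy \eqref{eq:L} at every site, the product running over the $k_s$ sheets of the site.
\end{lemma}

\begin{proof}
At a site $a$, average Lemma \ref{lem:leg} over $X$. At a site $\kappa$, let $p$ be on the physical sheet and $\bar p$ on the second one. Then $J(p)+J(\bar p)=V'+\sum\ee_\alpha$ has no pole, and
\[
J(p)J(\bar p)=V'\sum\ee_\alpha-\Big[\WW^2+\WW\Big(\sum\ee_\alpha-V'\Big)\Big].
\]
By \eqref{eq:SD}, the uncorrected moment has the same polar part as
\[
\hbar^2\sum_j\beta_j\frac{\BK{\WW(x)\,O_j}}{(x-x(p_j))^2},\qquad O_j=\prod_{i\neq j}J(p_i).
\]
Here $\beta_j=-1$, $1-q$ or $0$ is the coefficient of $\WW$ in $J(p_j)$, for the three lines of \eqref{eq:defJ}.

The correction to $\omega_{0,2}$ cancels these terms. If $p_j$ is physical, it pairs $p_j$ with $p$ with weight $1$ and leaves $J(\bar p)$, whose polar part is that of $\WW$. If $p_j$ is on a second sheet, it pairs $p_j$ with $\bar p$ with weight $1-q$ and leaves $J(p)$, whose polar part is that of $-\WW$.
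\end{proof}

\section{Geometry of the spectral curve}\label{sec:curve}

\subsection{Poles and Cauchy formula}

Consider a rational form $w$ on the $x$-sphere and rational forms $\eta_C$ on the spheres $C$, all without residues, with the following properties.
\begin{itemize}
\item $w$ has poles only at the $\mu_\kappa$, and $\eta_C$ only at the points $z_{\kappa\alpha}$ and $a$ of $C$.
\item $\eta_C-w$ is holomorphic at $z_{\kappa\alpha}$.
\item The sum of $\eta_C$ over the sheets meeting at $a$ is holomorphic.
\end{itemize}
These data define a form $\varphi$ on $\Sigma^0$, equal on the three kinds of pieces to $-w$, to $w+\sum_\alpha(\eta(z_{\kappa\alpha}(x))-w)$, and to $\eta_C$. Let $\mathcal H$ be the space of such forms. An element of $\mathcal H$ is determined by its polar parts at the sites. These are arbitrary, provided they have no residues and sum to zero over the sheets of each site.

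By \eqref{eq:y} and Lemma \ref{lem:leg}, the coefficients of a stable $\omega_{g,m}$ lie in $\mathcal H$ in each variable. The residues vanish because the $N_\kappa$ do not fluctuate. The same holds for $\omega_{0,1}$, after subtracting its value at $\epsilon=0$ and the form built from $w=\sum\epsilon_\kappa\,dx/(x-\mu_\kappa)$ and $\eta_C=\sum_{z_{\kappa\alpha}\in C}\epsilon_\kappa\,dz/(z-z_{\kappa\alpha})$.

It also holds for $\omega_{0,2}-B^0$, where $B^0$ is the value of $\omega_{0,2}$ at $\epsilon=0$. Explicitly, $B^0$ equals $B_x$ on the physical sheet, and vanishes between that sheet and the rest. Elsewhere it is the sum of the $B_C$ between the points of the spheres underlying its two arguments, plus $(1-q)B_x$ if both are on second sheets. Its only pole is on the diagonal, with coefficient $1$.

Let $\gamma_s$ be the preimage, in the sheets of $s$, of a circle around $x_s$. For forms without periods on these circles, put
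\[
\Omega(\varphi,\tilde\varphi)=\sum_s\frac1{2\pi i}\oint_{\gamma_s}\Big(\int\varphi\Big)\tilde\varphi .
\]
For $\varphi,\tilde\varphi\in\mathcal H$ and $p_0$ outside the circles, we claim that
\begin{equation}\label{eq:cauchy0}
\Omega(B^0(p_0,\cdot),\varphi)=\varphi(p_0),\qquad\Omega(\varphi,\tilde\varphi)=0 .
\end{equation}
The first identity is the partial fraction expansion of $w$ and of the $\eta_C$. Indeed, on a second sheet $\varphi$ has the same polar part as $w$ and as each $\eta_C$.

For the second identity, recall that $\eta_C-w$ is holomorphic at $z_{\kappa\alpha}$. A site $\kappa$ therefore contributes
\[
(2-q)\Res_{\mu_\kappa}\Big(\int w\Big)\tilde w+\sum_\alpha\Res_{z_{\kappa\alpha}}\Big(\int\eta\Big)\tilde\eta .
\]
Adding the sites $a$, we obtain on each sphere the sum of all residues of a rational form, which is zero.

It follows that the stable forms of the model satisfy
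\begin{equation}\label{eq:cauchy}
\omega_{g,m+1}(p_0,I)=\Omega\big(\omega_{0,2}(p_0,\cdot),\,\omega_{g,m+1}(\cdot,I)\big).
\end{equation}

\subsection{Planar limit and convergence}\label{sec:conv}

From now on $y$ denotes $\omega_{0,1}/dx$ on $\Sigma^0$. We write $E_s$ and $P_s$ for the polynomials of section \ref{sec:TR} formed with the sheets of $s$, and $[\ \cdot\ ]_-$ for the negative part of a Laurent series in $x-x_s$. Let $\Sigma^{\rm out}$ be $\Sigma^0$ with the part $|x-x_s|\leq\rho$ removed from the sheets of each site.

\begin{lemma}\label{lem:conv}
Among forms of the shape described above, the equations
\begin{equation}\label{eq:curve}
\boxed{\ [E_s]_-=0,\qquad\big[P_s[\omega_{0,2}(\cdot,p)]\big]_-=0\qquad\text{for all sites }s\ }
\end{equation}
determine the series $\omega_{0,1}$ and $\omega_{0,2}$. There is $\delta>0$ such that all the $\omega_{g,m}$ converge on $\Sigma^{\rm out}$ for $|\epsilon_\kappa|<\delta$.
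\end{lemma}

\begin{proof}
Take circles of radius $\rho'\in[\rho,2\rho]$. Give Laurent series on them, in the local coordinate $x-\mu_\kappa$ or $(x-x(a))^{1/k_s}$, the norm of absolute convergence. By \eqref{eq:cauchy0}, the regular part of $\varphi\in\mathcal H$ is obtained from its polar parts through a kernel which is holomorphic up to radius $3\rho$. So it depends boundedly on them, and we may complete $\mathcal H$.

The first equation in \eqref{eq:curve} is a polynomial equation in this Banach space. It takes values in negative Laurent series of degree at most $k_s-2$ in $t$. Its linearization is, up to sign,
\[
A_\epsilon:\ \varphi\longmapsto\big([P_s[\varphi]]_-\big)_s .
\]

We claim that $A_0$ is invertible. By Lagrange interpolation, $\omega\mapsto P_s[\omega]$ is an isomorphism from forms on $\gamma_s$ to polynomials of degree less than $k_s$ in $t$. The top coefficient is the sum of $\omega/dx$ over the sheets.

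Let $\epsilon=0$. At a site $a$, holomorphic $P_s$ correspond to holomorphic forms, by \eqref{eq:hol}. At a site $\kappa$, the difference of the two values of $y$ has a simple zero, because $h_\kappa\neq0$. Holomorphic $P_s$ then correspond to forms having at most simple poles with opposite residues. In both cases we get an isomorphism from the allowed polar parts to the negative parts, which proves the claim.

The formal solution is therefore unique, and it converges by the analytic implicit function theorem. For small $\delta$, $A_\epsilon$ is invertible uniformly in $\rho'$.

Every other equation \eqref{eq:L2} has the form $A_\epsilon\varphi=(\text{known terms})$, with $\varphi=\omega_{g,m+1}(\cdot,I)$, minus $B^0$ in the case of $\omega_{0,2}$. Given points of $\Sigma^{\rm out}$, choose $\rho'>\rho$ so that they lie outside the circles. The known terms converge by induction on $2g+m$, hence so does $\varphi$.
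\end{proof}

\subsection{Sheets and branch points}

Fix $0<|\epsilon_\kappa|<\delta$, decreasing $\delta$ if necessary, and let
\[
\Sigma_s=\{(x,y):\ E_s(x,y)=0,\ |x-x_s|<2\rho\}.
\]
At a site $a$, this is a small deformation of a smooth disc with coordinate $y$, so it is again such a disc.

At a site $\kappa$, the discriminant of $E_s$ has two zeros near $\mu_\kappa$. They are distinct: otherwise $y$ would be holomorphic on each sheet, contradicting $\epsilon_\kappa\neq0$. So $\Sigma_\kappa$ is a smooth annulus with two simple branch points, the ends of a cut.

We define $\Sigma$ by gluing the $\Sigma_s$ to $\Sigma^{\rm out}$ along the collars $\rho<|x-x_s|<2\rho$.

\subsection{Bergman kernel}

By \eqref{eq:curve} and \eqref{eq:hol}, $\omega_{0,2}$ extends holomorphically into $\Sigma_s$ in each variable, while the other variable stays outside. We now extend it in both variables at once.

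Each $\Sigma_s$ is a plane domain, so it carries a bidifferential $B_s$ with only the standard pole on the diagonal. On a product of two collars we can write uniquely
\[
\omega_{0,2}-\delta_{s,\tilde s}B_s=\sum_{i<k_s,\ j<k_{\tilde s}}c_{ij}(x,\tilde x)\,\frac{y^i\,dx}{\partial_tE_s}\,\frac{\tilde y^j\,d\tilde x}{\partial_tE_{\tilde s}} .
\]
The Laurent series of $c_{ij}$ has no negative power in either variable. So the right side is holomorphic on $\Sigma_s\times\Sigma_{\tilde s}$.

Thus $\omega_{0,2}$ extends to a kernel $B$ on $\Sigma$, and $\mathcal S=(\Sigma,x,y,B)$ is a spectral curve. Since $B$ has no periods on the circles, $B(p_0,\cdot)$ has a primitive on the part of $\Sigma_s$ inside $\gamma_s$, for $p_0$ outside.

For $q=1$, the second line of \eqref{eq:defJ} is simply $J=\yy$. We can then glue in the rest of the spheres $C$ without creating branch points. The result is the compact algebraic curve of \cite{EPF}, and $B$ is its Bergman kernel normalized on the cuts.

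\section{Solution of the Loop Equation}\label{sec:sol}

Let $\omega^{\mathcal S}_{g,m}$ be the forms produced by the recursion on $\mathcal S$. We prove that they equal the forms $\omega_{g,m}$ of the model on $\Sigma^{\rm out}$. On the physical sheet, this is \eqref{eq:main}.

First, the $\omega^{\mathcal S}_{g,m}$ satisfy \eqref{eq:L} throughout the interior of $\gamma_s$, with the product over all $k_s$ sheets and with $I$ outside. Indeed, near any value of $x$ the sheets fall into groups, according to the point at which they meet. Give each group its own base variable. The moment is holomorphic in each of these variables by \eqref{eq:L}, hence it is holomorphic when they coincide.

Second, the $\omega^{\mathcal S}_{g,m}$ satisfy \eqref{eq:cauchy}, with the primitive of $B$ taken on $\Sigma_s$. This follows from \eqref{eq:N} and the residue theorem. For the forms of the model, \eqref{eq:cauchy} holds with any choice of primitive.

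We now use induction on $2g+m$. The unstable forms agree by construction. Suppose that all lower forms agree, and let
\[
\varphi=\omega_{g,m+1}(\cdot,I)-\omega^{\mathcal S}_{g,m+1}(\cdot,I).
\]
The term $R_{g,m}$ in \eqref{eq:L2} is the same for both families, so $P_s[\varphi]$ is holomorphic inside the circle. By \eqref{eq:hol}, $\varphi$ extends holomorphically inside $\gamma_s$. Cauchy's theorem and \eqref{eq:cauchy} then give
\[
\varphi(p_0)=\Omega(B(p_0,\cdot),\varphi)=0 .
\]
This proves the first part of Theorem \ref{th:yes}.

\section{Topological expansion of the free energy}\label{sec:free}

We prove \eqref{eq:free} by deforming the model until the center decouples from the legs. Symplectic invariance is not needed.

\subsection{Variations of the curve}

We use the dilaton equation
\begin{equation}\label{eq:dil}
\sum_a\Res_a\Phi\,\omega_{g,m+1}(\cdot,I)=(2-2g-m)\,\omega_{g,m}(I),\qquad m\geq1,\quad(g,m+1)\text{ stable}.
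\end{equation}
It is proved in \cite{EO} for simple branch points. Here is an argument for any order.

Regard each side as a first-order variation of $\omega_{g,m}$, completed by $\delta\omega_{0,1}=\omega_{0,1}$. Both variations preserve \eqref{eq:L}. The right side comes from rescaling $\hbar$ and $t$. The left side comes from \eqref{eq:L} with one more point, integrated against $\Phi$ along circles around the branch points; the pole of $B$ at $p^b$ supplies $\delta\omega_{0,1}$.

The difference of the two variations vanishes on $\omega_{0,1}$ and satisfies \eqref{eq:N}. Its lowest nonzero term would be holomorphic, by \eqref{eq:L2} and \eqref{eq:hol}, and hence zero by \eqref{eq:N}. This proves \eqref{eq:dil}.

Suppose now that the derivative with respect to a parameter, at fixed $x$, acts near the branch points as $\partial\omega_{g,m}=\mathcal L\,\omega_{g,m+1}$. Here $\mathcal L$ integrates the last variable along a path away from the branch points. Write $F_g$ with contours fixed in $x$, and differentiate. By \eqref{eq:N}, the variation of $\Phi$ contributes $\mathcal L\omega_{g,1}$. By \eqref{eq:dil}, the variation of $\omega_{g,1}$ contributes $(1-2g)\mathcal L\omega_{g,1}$. Dividing by $2-2g$, we get
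\begin{equation}\label{eq:var}
\partial F_g(\mathcal S)=\mathcal L\,\omega_{g,1}.
\end{equation}

\subsection{Variation of the central potential}

Near the sites, our construction uses only the germs of $V$ at the $\mu_\kappa$. We may therefore replace these germs by
\[
V_\theta=V+\tfrac12h_\kappa(\theta^{-2}-1)(x-\mu_\kappa)^2,\qquad0<\theta\leq1 .
\]
The derivative in $\theta$ inserts $-\hbar^{-1}\tr\partial_\theta V_\theta(X)$. So it acts on the $\omega_{g,m}$ and on $\mathcal F_g$ as
\[
\mathcal L=\sum_\kappa\frac1{2\pi i}\oint\partial_\theta V_\theta ,
\]
with contours around the cuts in the physical sheet. For $\omega_{0,1}$, the variation of $V'$ is supplied by the pole of $B$. By \eqref{eq:var}, $F_g(\mathcal S)$ and $\mathcal F_g$ have the same derivative in $\theta$.

To reach $\theta=0$, use the coordinate $u=(x-\mu_\kappa)/\theta$ at the sites $\kappa$. Then $B^0$ and the explicit part of $\omega_{0,1}$ are analytic in $\theta\in[0,1]$. At $\epsilon=0$, the difference of $\omega_{0,1}$ between the two sheets is $(h_\kappa u+O(u^2))\,du$, uniformly in $\theta$. So section \ref{sec:curve} applies uniformly, and $F_g(\mathcal S)$ is continuous at $\theta=0$, locally uniformly in $\epsilon$. The coefficients of $\mathcal F_g$ are polynomials in $\theta$. It is thus enough to prove \eqref{eq:free} at $\theta=0$.

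\subsection{The decoupled model}

At $\theta=0$, each block of $X$ is Gaussian in the variable $u$, and the legs see points frozen at the $z_{\kappa\alpha}$. The kernel $B$ vanishes between a cut and all other sites, so $F_g(\mathcal S)$ is a sum of separate contributions.

Each cut gives the Gaussian curve, whose invariant is $\mathrm b_{2g}\,\epsilon_\kappa^{2-2g}/(2g(2g-2))$ \cite{IKT}. It contributes nothing to $\mathcal F_g$.

A sphere $C$ contributes to $\mathcal F_g$ the series
\[
\sum_{m\geq1}\frac1{m!}\sum_{\kappa_1,\dots,\kappa_m}\epsilon_{\kappa_1}\cdots\epsilon_{\kappa_m}\,f_{g,m}(z_{\kappa_1\alpha},\dots,z_{\kappa_m\alpha}),
\]
where only the points lying on $C$ occur. Its forms are given by \eqref{eq:y}. By Lemma \ref{lem:leg}, applied to the fiber over infinity, $f_{g,m}$ vanishes at $z=\infty$. Hence $\partial/\partial\epsilon_\kappa$ acts on this series and on these forms as $\mathcal L=\int_\infty^{z_{\kappa\alpha}}$.

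The identities \eqref{eq:N} and \eqref{eq:dil} extend along this path by analytic continuation, so \eqref{eq:var} applies. The contributions of $C$ to $F_g(\mathcal S)$ and to $\mathcal F_g$ therefore differ by a constant. At $\epsilon=0$ that constant is $F_g(C)$. This proves \eqref{eq:free}, and completes the proof of Theorem \ref{th:yes}.

\section{Other graphs}\label{sec:no}

We now prove Theorem \ref{th:no}. Each minor of $W_3^{(0)}$ is a series in $T$. Its coefficients are polynomials in the couplings and in the inverse determinant of the quadratic form. It is enough to find minors of every size which are not identically zero. Suppose on the contrary that the rank is at most $r$ for all couplings.

\subsection{Reduction to a triangle}

We choose a subgraph and two vertices $a,b\neq o$ in it. If $o$ lies on a cycle, take that cycle and two other vertices of it.

Otherwise, since $(G,o)$ is not a star, some vertex $v\neq o$ has at least three neighbors. Take a shortest path from $o$ to $v$. It contains only one neighbor of $v$. Add to it the edges from $v$ to two other neighbors $a$ and $b$.

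Set to zero the couplings of all other edges. Set to zero all non-quadratic couplings too, except the cubic ones at $a$ and $b$. Integrate out all matrices but $X$, $M_a$ and $M_b$.

In our subgraph, any two of $o,a,b$ are joined by a path avoiding the third. So the three induced couplings are generically nonzero, and rescaling the three matrices gives them any nonzero values. The diagonal quadratic terms and the two cubic terms are free. Hence the rank is at most $r$ for the action
\begin{equation}
\tr\Big[\tfrac32X^2+U(M_a)+U(M_b)-X(M_a+M_b)-c\,M_aM_b\Big],\qquad U(m)=\frac{m^2}2+\frac{m^3}6 .
\end{equation}
This holds for small $c\neq0$, and thus identically in $c$. Taking a difference quotient, we see that $\partial_cW_3^{(0)}$ has rank at most $2r$ at $c=0$.

\subsection{First order around a star}

At $c=0$ the model is a star with two equal legs and one cut, with $\mu=0$, $h=1$ and $\epsilon=T$. Shifting the coordinate to $z=1+m$, each leg has $x=(z^2-1)/2$.

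The derivative in $c$ inserts $\hbar^{-1}\tr M_aM_b$. At fixed diagonal $X$, the matrices $M_a$ and $M_b$ are independent, and the mean of $M_a$ is diagonal with entries $\BK{\ee_a(\xi_i)}_X$. We may therefore replace $\hbar\tr M_aM_b$ by $\Res_{x\to0}\WW\,\ee_a\,\ee_b\,dx$.

In genus zero, the cumulant of this quantity with $\WW(x_1),\WW(x_2),\WW(x_3)$ is a sum of products of three planar cumulants. There is one term for each way of distributing the $x_j$ among the factors $\WW,\ee_a,\ee_b$.

Suppose that one factor receives at least two of the $x_j$. By \eqref{eq:defJ} and the symmetry $a\leftrightarrow b$, its cumulant is a linear combination of stable forms. By Theorem \ref{th:yes} and \eqref{eq:N}, these are sums of a bounded number of products of functions of one variable. Such terms have finite rank. The sum of the remaining terms must then have finite rank too. It is
\begin{equation}
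\Theta=\sum_{\sigma\in S_3}\Res_{x\to0}W_2^{(0)}(x,x_{\sigma(1)})\,K(x,x_{\sigma(2)})\,K(x,x_{\sigma(3)})\,dx ,
\end{equation}
where $K(x,\tilde x)$ is the planar cumulant of $\ee_a(x)$ and $\WW(\tilde x)$.

\subsection{The small $T$ limit}

The planar covariance of $\tr X^i$ and $\tr X^j$ is $T^{(i+j)/2}(\Gamma_{ij}+O(T^{1/2}))$. Here $(\Gamma_{ij})_{i,j\geq1}$ is the limiting covariance of the Gaussian ensemble, which is positive definite \cite{Joh}.

Fix $n$. There are polynomials $Q_1,\dots,Q_n$ of degree at most $n$, over $\CC((T))$, such that the planar covariance of $\tr X^i$ and $\tr Q_j(X)$ is $\delta_{ij}$ for $1\leq i\leq n$. For $i>n$ this covariance is $O(T^{(i-j)/2})$. Replacing a resolvent by $\tr Q_j(X)$, we thus have, $T$-adically,
\[
W_2^{(0)}(x,Q_j)=x^{-j-1}+O(T^{1/2}).
\]

By \eqref{eq:y}, the planar part of $\ee_a(x)$ which is linear in the traces is $\hbar\sum_i\psi(x,\xi_i)$, with
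\[
\psi(x,\tilde x)=\frac1{z(z-\tilde z)}-\frac2{z^2-\tilde z^2}=-\frac1{z(z+\tilde z)} .
\]
Terms with more traces contribute to $K$ with at least one extra expectation value, which is $O(T)$. Hence $K(x,Q_j)=[\tilde x^j]\,\psi(x,\tilde x)+O(T^{1/2})$, and
\begin{equation}
\begin{gathered}
\Theta(Q_i,Q_j,Q_k)=[x_1^ix_2^jx_3^k]\,\Psi+O(T^{1/2}),\\
\Psi=\frac2{z_1^2(z_1+z_2)(z_1+z_3)}+\text{cyclic permutations}.
\end{gathered}
\end{equation}

The rank cannot increase as $T\to0$, and $n$ is arbitrary. So $\partial_{x_1}\partial_{x_2}\partial_{x_3}\Psi$ has finite rank. The rational functions of $z_1$ obtained from it by fixing $z_2,z_3$ near $1$ then span a finite-dimensional space, and their poles lie in a fixed finite set. But
\[
(z_1+z_2)\,\Psi\,\Big|_{z_1=-z_2}=\frac{4z_3}{z_2^2\,(z_3^2-z_2^2)}
\]
depends on $z_3$. So for generic $z_2,z_3$ these functions have a triple pole at $z_1=-z_2$, which moves with $z_2$. This contradiction proves Theorem \ref{th:no}.

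\section{Conclusion}\label{sec:concl}

The topological recursion found in \cite{EPF} for the end of a chain holds at the center of any star of chains. For generic couplings it holds nowhere else. In particular, it fails for every matrix of a closed chain, and of a tree with two branching vertices, although the latter reduces to an eigenvalue integral.

Some questions remain open. We have not decided whether graphs other than stars can obey the recursion at exceptional nonzero couplings. We have not given formulas for $\mathcal F_0$ and $\mathcal F_1$. Finally, our results concern formal integrals at small filling fractions, and it would be interesting to follow the curve \eqref{eq:curve} up to its critical points.

\begin{thebibliography}{99}

\bibitem{ABDKS1} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, A universal formula for the $x-y$ swap in topological recursion, arXiv:2212.00320.

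\bibitem{ABDKS2} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, Blobbed topological recursion and KP integrability, arXiv:2505.03545.

\bibitem{ANW} M. R. Atkin, B. Niedner, J. F. Wheater, Sums of random matrices and the Potts model on random planar maps, arXiv:1511.03657.

\bibitem{BCEG} R. Belliard, S. Charbonnier, B. Eynard, E. Garcia-Failde, Topological recursion for generalised Kontsevich graphs and $r$-spin intersection numbers, arXiv:2105.08035.

\bibitem{BeE} M. Berg\`ere, B. Eynard, Determinantal formulae and loop equations, arXiv:0901.3273.

\bibitem{Bor} G. Borot, Formal multidimensional integrals, stuffed maps, and topological recursion, Ann. Inst. Henri Poincar\'e D {\bf 1} (2014) 225.

\bibitem{BBCCN} G. Borot, V. Bouchard, N. K. Chidambaram, T. Creutzig, D. Noshchenko, Higher Airy structures, W algebras and topological recursion, Mem. Amer. Math. Soc. {\bf 296} (2024), arXiv:1812.08738.

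\bibitem{BoE} G. Borot, B. Eynard, Enumeration of maps with self avoiding loops and the $O(n)$ model on random lattices of all topologies, arXiv:0910.5896.

\bibitem{BEO} G. Borot, B. Eynard, N. Orantin, Abstract loop equations, topological recursion and new applications, Commun. Number Theory Phys. {\bf 9} (2015) 51, arXiv:1303.5808.

\bibitem{BS} G. Borot, S. Shadrin, Blobbed topological recursion: properties and applications, Math. Proc. Cambridge Philos. Soc. {\bf 162} (2017) 39.

\bibitem{BouE} V. Bouchard, B. Eynard, Think globally, compute locally, JHEP 02 (2013) 143.

\bibitem{BIPZ} E. Br\'ezin, C. Itzykson, G. Parisi, J.-B. Zuber, Planar diagrams, Commun. Math. Phys. {\bf 59} (1978) 35.

\bibitem{CEO} L. Chekhov, B. Eynard, N. Orantin, Free energy topological expansion for the 2-matrix model, JHEP 12 (2006) 053.

\bibitem{DH} J. J. Duistermaat, G. J. Heckman, On the variation in the cohomology of the symplectic form of the reduced phase space, Invent. Math. {\bf 69} (1982) 259.

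\bibitem{Eyn04} B. Eynard, Topological expansion for the 1-hermitian matrix model correlation functions, hep-th/0407261.

\bibitem{EO} B. Eynard, N. Orantin, Invariants of algebraic curves and topological expansion, Commun. Number Theory Phys. {\bf 1} (2007) 347.

\bibitem{EPF} B. Eynard, A. Prats Ferrer, Topological expansion of the chain of matrices, JHEP 07 (2009) 096, arXiv:0805.1368.

\bibitem{IZ} C. Itzykson, J.-B. Zuber, The planar approximation II, J. Math. Phys. {\bf 21} (1980) 411.

\bibitem{IKT} K. Iwaki, T. Koike, Y. Takei, Voros coefficients for the hypergeometric differential equations and Eynard--Orantin's topological recursion, Part I: for the Weber equation, arXiv:1805.10945.

\bibitem{Joh} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, Duke Math. J. {\bf 91} (1998) 151.

\bibitem{Kaz} V. A. Kazakov, Exactly solvable Potts models, bond- and tree-like percolation on dynamical (random) planar lattice, Nucl. Phys. B Proc. Suppl. {\bf 4} (1988) 93.

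\bibitem{KM} V. A. Kazakov, A. Marshakov, Complex curve of the two matrix model and its tau-function, hep-th/0211236.

\end{thebibliography}
\end{document}
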